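\documentclass[12pt]{article}
\usepackage{amscd}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm }
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\sr}{\rightarrow}
\newcommand{\af}{{\bf A}^1}
\newcommand{\lp}{{\bf L}\pi^*}
\begin{center}
{\Large\bf A direct proof of the comparison theorem for the Nisnevich
and cdh motivic homotopy categories.}\\
\vskip 4mm
{}
\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}
Motivic spaces over a field $k$ may be built from smooth schemes with
the Nisnevich topology, as in \cite{MV}, or from all schemes of finite
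type with the cdh-topology, which makes room for singular
varieties. Voevodsky \cite[Theorem 4.2]{V2} compared the two theories
when $k$ admits resolution of singularities. His theorem says that
$$\lp:H_{\bullet}((Sm/k)_{Nis},\af)\sr H_{\bullet}((Sch/k)_{cdh},\af)$$
is a localization, and that one simplicial suspension turns any
morphism inverted by $\lp$ into an isomorphism.

We give a short proof of this theorem. It also shows that each of the
two assertions needs only one of the two conditions in the definition
of resolution of singularities (Theorem \ref{main}).

The proof in \cite{V2} goes through a third site, that of smooth
schemes with the scdh-topology. One checks that its cd-structure is
complete, regular and bounded by a density structure, applies the
general theory of \cite{V1} together with the calculus of
$\bar{\Delta}$-closed classes, and then compares the categories of
sheaves on two sites. Recent work such as \cite{Ko} still relies on
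this route. Parts of it can now be replaced by \cite[Theorem
3.2.5]{AHW} and by the hypercompleteness theorem of \cite{EHIK}, whose
proof uses Riemann-Zariski spaces.

We use neither the third site nor any of these general theorems. Their
place is taken by one argument with a minimal counterexample
(Proposition \ref{key}), which rests on two observations. First, in a
counterexample of least dimension the center and the exceptional
divisor of a blow-up contribute nothing. Blow-ups therefore induce
equivalences, and nothing has to be glued along them. Second, there is
no need to refine a cdh-covering by one built from squares of smooth
schemes. The property to be proved makes sense for a singular scheme
if it is tested on the smooth schemes mapping to it, and it can then
be checked on one generating covering at a time. What is left is a
single Mayer-Vietoris step for an etale neighborhood of a point.

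That step (Lemma \ref{nis}) is the argument of Brown and Gersten
\cite{BG}, carried over to the Nisnevich topology in \cite[\S 3.1]{MV}
and axiomatized in \cite[\S 3]{V1}. The reduction to fibers in
Corollary \ref{desc} comes from the same sources, and Lemma \ref{exc}
is the regularity argument of \cite[\S 2]{V2}. Proposition \ref{loop}
is due to Morel and Voevodsky \cite[Remark 3.2.30]{MV}. It is quoted
in \cite{V2}; we include a proof by their method, arranged as in
\cite[Proposition 2.2]{AHI}. Disposing of centers of blow-ups by
induction on dimension is familiar from \cite{GN} and \cite{Ha}. A
related direct passage from smooth to abstract blow-ups is made in
\cite[\S 2.1.2]{Zh} for the proper cdh-topology, where Nisnevich
coverings do not occur.

Section \ref{sec2} contains everything that depends on resolution of
singularities. In Section \ref{sec3} we recall the definition of
motivic spaces and study their values on blow-up squares. The theorem
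is deduced in Section \ref{sec4}.

\vskip 3mm
\noindent
All schemes are of finite type over $k$, and ``smooth'' always means
smooth over $k$. It makes no difference whether schemes are required to
be separated. Presheaves take values in the $\infty$-category of
spaces, so that fibers, pull-backs and colimits of presheaves are the
homotopy ones.

\subsection{Locally contractible presheaves in the cdh-topology}
\label{sec2}
The cdh-topology \cite{SV} on $Sch/k$ is generated by two kinds of
families, which we call {\em basic coverings}.
\begin{description}
\item[Nisnevich coverings] are finite families of etale morphisms
$\{V_j\sr T\}$ such that each point of $T$ has a preimage with the
same residue field.
\item[Abstract blow-up coverings] are pairs $\{A\sr T, Y\sr T\}$ where
$A$ is a closed subscheme and $Y\sr T$ is proper and an isomorphism
over $T-A$.
\end{description}
Both kinds are stable under base change. Hence the finite composites
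of basic coverings form a pretopology, and every covering sieve
contains such a composite.

Consider a cartesian square of smooth schemes
\begin{equation}
\label{sq}
\begin{CD}
B@>>>Y\\
@VVV @VVpV\\
A @>e>> X
\end{CD}
\end{equation}
It is a {\em Nisnevich square} if $e$ is an open embedding and $p$ is
etale and an isomorphism over the reduced scheme $X-A$. It is a {\em
blow-up square} if $e$ is a closed embedding and $p$ is the blow-up
along $A$. A presheaf on $Sm/k$, or on $Sch/S$ for a scheme $S$, is
{\em excisive} if it is contractible on the empty scheme and takes
the squares of these two kinds to pull-back squares. This condition
involves only its values on smooth schemes.

Let $\Phi$ be a presheaf on a site. A {\em sphere} on an object $T$ is
a map $\alpha:{\bf S}^n\sr\Phi(T)$ with $n\ge -1$, where ${\bf
S}^{-1}=\emptyset$. It is {\em null} on $T'\sr T$ if the composite
${\bf S}^n\sr\Phi(T')$ extends to the disk ${\bf D}^{n+1}$. Thus
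$\Phi(T)$ is contractible exactly when all spheres on $T$ are null. We
call $\Phi$ {\em locally contractible} if every sphere on every object
is null on the members of some covering sieve.

The following hypothesis is that of \cite{FV} and \cite[Definition
4.1]{V2}.
\begin{definition}
\label{res}
Resolution of singularities over $k$ consists of two statements.
\begin{description}
\item[(R1)] Every reduced scheme $T$ is the target of a proper morphism
from a smooth scheme which has a section over a dense open subset of
$T$.
\item[(R2)] If $X$ is smooth and $Y\sr X$ is a proper surjection with
a section over a dense open subset, then some finite composite $X'\sr
X$ of blow-ups along smooth centers factors through $Y$.
\end{description}
\end{definition}
As usual, the centers in (R2) are understood to be nowhere dense. The
two conditions give implications in opposite directions.
\begin{lemma}
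\label{easy}
Assume (R1). A presheaf on $Sch/S$ which is contractible on all smooth
schemes is locally contractible in the cdh-topology.
\end{lemma}
\begin{proof}
It is enough to show that the morphisms from smooth schemes generate a
covering sieve of any scheme $T$. We use induction on $\dim T$, the
empty scheme being smooth. Since $\{T_{red},\emptyset\}$ is a basic
covering we may take $T$ reduced. Let $\tilde{T}\sr T$ be given by
(R1), with a section $s$ over the dense open subset $U$, and let $Y$
be the reduced closure of $s(U)$. Then $\{T-U,Y\}$ is an abstract
blow-up covering. The induction applies to $T-U$, and $Y\sr T$ factors
through $\tilde{T}$.
\end{proof}
\begin{proposition}
\label{key}
Assume (R2). An excisive presheaf $\Phi$ on $Sch/S$ which is locally
contractible in the cdh-topology is contractible on all smooth
schemes.
\end{proposition}
\begin{proof}
Suppose not, and let $d$ be the least dimension of a smooth scheme on
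which $\Phi$ is not contractible. By a {\em test scheme} we mean a
smooth scheme of dimension $\le d$ with a morphism to $S$. For a sphere
$\alpha$ on a test scheme $X$ put
$$\delta(\alpha)=\min\{\dim Z\,:\, Z\subset X \mbox{ is closed and
$\alpha$ is null on } X-Z\},$$
where $\dim\emptyset=-1$. The choice $Z=X$ is allowed, as
$\Phi(\emptyset)$ is contractible, so $\delta(\alpha)\le d$. Let $m$ be
the maximum of $\delta$ over all spheres on all test schemes. One of
these spheres is not null, so $m\ge 0$. Call $\alpha$ {\em small} if
$\delta(\alpha)<m$. We will reach a contradiction by showing that every
sphere on a test scheme is small.
\begin{lemma}
\label{bl}
Let $q:X'\sr X$ be a composite of blow-ups of a test scheme along
smooth nowhere dense centers. A sphere $\alpha$ on $X$ which is small
on $X'$ is small.
\end{lemma}
\begin{proof}
We may assume that $q$ is a single blow-up. Over any open $U\subset X$
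the center and the exceptional divisor are smooth of dimension $<d$, so
$\Phi$ is contractible on both. By excision $\Phi(U)\sr\Phi(q^{-1}U)$
is an equivalence. If $\alpha$ is null outside a closed subset
$Z'\subset X'$, it is therefore null outside the closed subset
$q(Z')\subset X$, and $\dim q(Z')\le\dim Z'$.
\end{proof}
\begin{lemma}
\label{nis}
A sphere $\alpha:{\bf S}^n\sr\Phi(X)$ on a test scheme which is small
on each member of a Nisnevich covering is small.
\end{lemma}
\begin{proof}
By the dimension of a point we mean the dimension of its closure, which
is the transcendence degree of its residue field. Among the closed
subsets of dimension $\le m$ outside which $\alpha$ is null choose a
minimal one, $Z$. Give it the reduced structure and put
$U=X-Z$. Suppose that $Z$ has a point $x$ of dimension $m$. It is then
a generic point of $Z$.

Choose a member $p:V\sr X$ of the covering and a point $v$ over $x$
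with the same residue field. Since $v$ has dimension $m$ and $\alpha$
is small on $V$, it is null near $v$. The etale morphism $p^{-1}(Z)\sr
Z$ induces an isomorphism of local rings at $v$, both being the field
$k(x)$, so it is an open embedding near $v$. Shrinking $V$ around $v$
we may thus assume that $\alpha$ is null on $V$ and that
$$
\begin{CD}
W=p^{-1}(U)@>>>V\\
@VVV @VVpV\\
U @>>> U\cup p(V)
\end{CD}
$$
is a Nisnevich square. Both properties persist if $V$ is shrunk
further.

Choose extensions of $\alpha$ to ${\bf D}^{n+1}$ over $U$ and over
$V$. Over $W$ the two disks form a sphere $\beta:{\bf
S}^{n+1}\sr\Phi(W)$. By the definition of $m$ it is null outside a
closed subset $N\subset W$ of dimension $\le m$. Let $\bar{N}$ be the
closure of $N$ in $V$. The points of $\bar{N}-N$ have dimension $<m$
and $v\notin W$, so $v\notin\bar{N}$. Replace $V$ by $V-\bar{N}$. Now
$\beta$ is null, that is, the two disks are homotopic over $W$ relative
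to their boundary. By excision they glue, and $\alpha$ is null on
$U\cup p(V)$. This open set contains $x$, contrary to the minimality of
$Z$. Hence $\dim Z<m$.
\end{proof}
We return to the proposition. Fix a sphere $\alpha$ on a test scheme
$X_0$. Call a scheme $T$ over $X_0$, possibly singular and of any
dimension, {\em good} if $\alpha$ is small on $X$ for every morphism
$X\sr T$ with $X$ smooth of dimension $\le d$. We claim that $T$ is
good if all members of a basic covering of $T$ are good.

For a Nisnevich covering, pull it back to $X$ and apply Lemma
\ref{nis}. Let $\{A,Y\}$ be an abstract blow-up covering. By Lemma
\ref{nis} we may assume that $X$ is connected, hence integral. If the
image of $X$ lies in $A$, then $X\sr T$ factors through the good scheme
$A$. Otherwise the proper morphism $X\times_T Y\sr X$ is an isomorphism
over a dense open subset, and in particular surjective. By (R2) there
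is a composite of blow-ups $X'\sr X$ such that $X'\sr T$ factors
through the good scheme $Y$. Then $\alpha$ is small on $X'$, and so on
$X$ by Lemma \ref{bl}. This proves the claim.

Since $\Phi$ is locally contractible, $\alpha$ is null on the members
of a finite composite of basic coverings of $X_0$. These members are
good because $m\ge 0$. By the claim $X_0$ is good. So every $\alpha$ is
small, which contradicts the definition of $m$.
\end{proof}

\subsection{Motivic spaces and blow-up squares}
\label{sec3}
Let $(C,t)$ be one of the sites $(Sm/k)_{Nis}$ and $(Sch/k)_{cdh}$. We
use the following standard description of its motivic homotopy
category.
\begin{enumerate}
\item A morphism of presheaves $P\sr P'$ is a {\em local equivalence}
if it induces isomorphisms on all homotopy sheaves. Equivalently
\cite{DI}, for every object $S$ and every $s\in P'(S)$ the fiber over
$s$ is a locally contractible presheaf on $C/S$. For presheaves of
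sets this means locally surjective and locally injective.
\item A presheaf $G$ is {\em local} if $Map(-,G)$ inverts local
equivalences. There is an accessible reflection $L_t$ onto local
presheaves, and $P\sr L_tP$ is a local equivalence (\cite{J},
\cite[\S 6.5.2]{Lu}).
\item A presheaf is $\af$-{\em invariant} if it inverts all projections
$T\times\af\sr T$. The reflection onto such presheaves is given by
$Sing(P)(T)=|P(T\times\Delta^{\bullet})|$, where $\Delta^n\cong{\bf
A}^n$ is the algebraic simplex. A {\em motivic space} is a local
$\af$-invariant presheaf, and $H_{\bullet}(C_t,\af)$ is the homotopy
category of pointed motivic spaces \cite[\S 2.3]{MV}.
\item A presheaf on $(Sm/k)_{Nis}$ is local if and only if it is
contractible on $\emptyset$ and takes Nisnevich squares to pull-back
squares \cite[3.1.15, 3.1.16]{MV}.
\end{enumerate}
It follows from 2 and 3 that the reflection $L_{mot}$ onto motivic
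spaces is obtained by applying $L_t$ and $Sing$ alternately, with
sectionwise colimits at limit ordinals. One stops at a regular cardinal
$\kappa$ such that local presheaves are closed under $\kappa$-filtered
colimits. All three reflections preserve the final object, and so apply
to pointed presheaves as well.
\begin{lemma}
\label{exc}
A local presheaf on $(Sch/k)_{cdh}$ is excisive.
\end{lemma}
\begin{proof}
It is contractible on $\emptyset$, which is covered by the empty
family. Given a Nisnevich or blow-up square (\ref{sq}), let
$K=A\amalg_B Y$ be the push-out of presheaves on $Sch/k$. We must show
that $K\sr X$ is a local equivalence. As $B\sr Y$ is a monomorphism,
$K$ is a presheaf of sets. The morphism is locally surjective because
$\{A,Y\}$ covers $X$.

Take two sections of $K$ lying over the same morphism $T\sr X$. If this
morphism factors through $A$ they are equal, the square being
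cartesian. Otherwise they are given by $X$-morphisms $a,b:T\sr Y$. They
then agree on $T_A=T\times_X A$ and on the equalizer $T'$ of $a$ and
$b$. In the Nisnevich case $T_A$ and $T'$ are open and their union is
$T$. In the blow-up case they are closed and $T'\sr T$ is an
isomorphism over $T-T_A$. Either way they form a basic covering, so
$K\sr X$ is locally injective.
\end{proof}
\begin{cor}
\label{desc}
Assume (R2). If $P$ is an excisive presheaf on $Sch/k$, then $P(S)\sr
(L_{cdh}P)(S)$ is an equivalence for every smooth $S$.
\end{cor}
\begin{proof}
The fiber of $P\sr L_{cdh}P$ over a point of $(L_{cdh}P)(S)$ is a
locally contractible presheaf on $Sch/S$. It is excisive because $P$
and $L_{cdh}P$ are. By Proposition \ref{key} its value on $S$ is
contractible.
\end{proof}
The next statement holds over any field.
\begin{proposition}
\label{loop}
If $F$ is a pointed motivic space on $(Sm/k)_{Nis}$, then its
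simplicial loop space $\Omega F$ is an excisive motivic space.
\end{proposition}
\begin{proof}
Motivic spaces are closed under limits, so only blow-up squares need
attention. Let $Z\subset X$ be a closed embedding of smooth schemes, $E$
the exceptional divisor of $Bl_ZX$, and $K=Z\amalg_E Bl_ZX$. Let
$Q(X,Z)$ be the cofiber of $K_+\sr X_+$ in pointed motivic spaces. It
suffices to prove that $Q(X,Z)$ is contractible. Indeed, the cofiber
sequence
$$Q(X,Z)\sr\Sigma^1_sK_+\sr\Sigma^1_sX_+$$
then shows that its second arrow is an equivalence, and mapping this
arrow into $F$ gives the assertion.

For $V$ etale over $X$ write $Q(V)=Q(V,V\times_XZ)$. Blow-ups commute
with etale base change, and Nisnevich squares are stable under base
change and become push-outs of motivic spaces. Hence $V\mapsto Q(V)$
takes Nisnevich squares to push-out squares. Moreover $Q(V)$ is
contractible if $V\times_XZ$ is empty. Using the square formed by $V$
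and $X-Z$ we obtain
\begin{equation}
\label{etexc}
Q(V)\simeq Q(X)\quad\mbox{if $V\sr X$ is etale and an isomorphism over
$Z$.}
\end{equation}

If $Z$ is the zero section of $X=Z\times{\bf A}^r$, then $Z\sr X$ and
$E\sr Bl_ZX$ are zero sections of vector bundles, hence motivic
equivalences. So $Q(X,Z)$ is contractible.

Next suppose that $(X,Z)$ {\em has coordinates}, meaning that $Z$ is
the preimage of ${\bf A}^n\times 0$ under an etale morphism $X\sr{\bf
A}^n\times{\bf A}^r$. As in \cite[Lemma 3.2.28]{MV} consider the scheme
$$X\times_{{\bf A}^n\times{\bf A}^r}(Z\times{\bf A}^r).$$
It is etale over $X$ and over $Z\times{\bf A}^r$, and the preimages of
$Z$ and of $Z\times 0$ both equal $Z\times_{{\bf A}^n}Z$. The diagonal
is open in this closed subscheme. Removing the complement of the
diagonal gives a scheme $V$ to which (\ref{etexc}) applies on both
sides. Thus $Q(X,Z)\simeq Q(Z\times{\bf A}^r,Z\times 0)$ is
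contractible.

In general $X$ is a finite union of open subsets which either miss $Z$
or have coordinates \cite[17.12.2]{EGA}. Both properties pass to
smaller open subsets. We conclude by induction on the number of these
subsets, since a union of two open subsets gives a Nisnevich square.
\end{proof}

\subsection{The comparison theorem}
\label{sec4}
Let $i:Sm/k\sr Sch/k$ be the inclusion and $i_!$ the left Kan extension
of pointed presheaves along it. Since $i$ is fully faithful, the
restriction of $i_!F$ to $Sm/k$ is $F$. By Lemma \ref{exc} and item 4
of the previous section, restriction to $Sm/k$ takes motivic spaces on
$(Sch/k)_{cdh}$ to motivic spaces on $(Sm/k)_{Nis}$. This is the direct
image $\pi_*$, and the inverse image is its left adjoint
$$\lp=L_{mot}\,i_!.$$
\begin{theorem}
\label{main}
Let $k$ be a field.
\begin{enumerate}
\item If (R1) holds, then $\pi_*$ is fully faithful and $\lp$ is a
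localization.
\item If (R2) holds and $f$ is a morphism of
$H_{\bullet}((Sm/k)_{Nis},\af)$ with $\lp(f)$ invertible, then
$\Sigma^1_s(f)$ is invertible.
\end{enumerate}
In particular both conclusions hold when $k$ admits resolution of
singularities.
\end{theorem}
\begin{proof}
Assume (R1) and let $G$ be a pointed motivic space on
$(Sch/k)_{cdh}$. The morphism $i_!\pi_*G\sr G$ is an equivalence on
smooth schemes. By Lemma \ref{easy}, applied to its fibers, it is a
local equivalence. Hence the counit $\lp\pi_*G\sr G$ is invertible and
$\pi_*$ is fully faithful. A functor with a fully faithful right
adjoint is the localization at the class of morphisms which it inverts
\cite[I.1.3]{GZ}.

Assume (R2) and let $F$ be a pointed motivic space on
$(Sm/k)_{Nis}$. Consider any presheaf $P$ on $Sch/k$ whose restriction
to $Sm/k$ is $\Omega F$. The morphism $P\sr L_{cdh}P$ is an equivalence
on smooth schemes by Proposition \ref{loop} and Corollary
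\ref{desc}. So is $P\sr Sing(P)$, because $\Omega F$ is
$\af$-invariant. Starting from $i_!\Omega F$, we see that no step in
the construction of $L_{mot}$ changes the values on smooth
schemes. Therefore the unit
\begin{equation}
\label{unit}
\Omega F\sr\pi_*\lp\Omega F
\end{equation}
is an equivalence. By adjunction there are natural bijections
$$Hom(\Sigma^1_s(-),F)=Hom(-,\Omega F)=Hom(\lp(-),\lp\Omega F).$$
If $\lp(f)$ is invertible, then $Hom(\Sigma^1_s(f),F)$ is thus
bijective for every $F$, and $\Sigma^1_s(f)$ is invertible by the
Yoneda lemma.
\end{proof}
The equivalence (\ref{unit}) also gives the corollary drawn in
\cite{V2}.
\begin{cor}
Assume (R2). For pointed motivic spaces $X$ and $F$ on $(Sm/k)_{Nis}$
the functor $\lp$ induces a bijection
$$Hom(X,\Omega F)\sr Hom(\lp X,\lp\Omega F).$$
\end{cor}
\begin{remark}\rm
The suspension cannot be omitted. Let $Z$ be a rational point of
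$X={\bf G}_m\times{\bf G}_m$ and let $f:K_+\sr X_+$ be as in the proof
of Proposition \ref{loop}. By Lemma \ref{exc}, $\lp(f)$ is
invertible. Let $I\subset X$ be the image of $K$ in Nisnevich
sheaves. Then $I\ne X$, since the ideal of $Z$ is not etale locally
principal. The sheaf of sets $X_+$ is $\af$-invariant, hence so is its
subsheaf $I_+$, and both are motivic spaces. If $f$ were invertible,
the inclusion $I_+\sr X_+$ would have a section, which is impossible.
\end{remark}

\end{document}
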